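\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sth}{\mathbb S^3}
\newcommand{\bd}{\partial}
\newcommand{\zep}{\epsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\cro}{cr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Bi-twist manifolds and arbitrary knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every knot in the 3-sphere, and more generally every null-homologous knot in a closed oriented 3-manifold, is the image of the north--south axis of a bi-twisted face-pairing whose unwindings are the branched cyclic covers of the knot. This solves a problem of Cannon, Floyd, Lambert, Parry, and Purcell, who treated two-bridge knots. Their reflection pairing cannot produce all knots, but one extra fold is enough. If general pairings are allowed, the number of faces needed is at most a constant times the canonical genus. It is therefore at most linear in the crossing number, and this order of growth is best possible.
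\end{abstract}

\maketitle

\section{Introduction}

The bi-twist construction of Cannon, Floyd, and Parry \cite{CFP4} turns any orientation-reversing face-pairing of a ball into one whose quotient is a manifold. Cannon, Floyd, Lambert, Parry, and Purcell \cite{CFLPP} applied it to a ball whose faces are paired by reflection in the equator. They found that the quotient can be $\Sth$ with the axis of the ball forming any prescribed two-bridge knot, and that unwinding the ball about its axis then describes all the branched cyclic covers of that knot. They asked how to do the same for arbitrary knots.

We answer their question, with three further features.

First, the answer has the widest possible range. It covers every null-homologous knot in every closed oriented 3-manifold, and no other knot can be unwound in this way.

Second, the ball is of the same simple kind as in \cite{CFLPP}, and the pairing differs from a reflection by one fold. Some such change is unavoidable.

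Third, if we allow general face-pairings, the number of faces grows only linearly with the size of a knot diagram.

\subsection{Zonal face-pairings}\label{sec-zonal}

A \emph{model} consists of a faceted 3-ball $B$, an orientation-reversing face-pairing $\zep$, an integer \emph{multiplier} $m_j$ for each edge cycle, and two distinct vertices $N,S$, the \emph{poles}. As in \cite{CFP3,CFP4}, closed faces need not be embedded. The bi-twist construction subdivides the edges and shifts each face identification by one subedge, in the direction given by the sign of the multiplier. The quotient $M(\zep,m)$ is a closed oriented 3-manifold with one vertex \cite[Theorem 3.1]{CFP4}, so the axis from $N$ to $S$ closes up to a knot $K(\zep,m)$. We use the multiplier $0$ as shorthand for bisecting the edges of a cycle and giving the two new cycles the multipliers $1$ and $-1$.

Let $T$ be a tree in the plane with $h$ edges, rooted at a leaf $o$. Walking once around $T$ from $o$ gives a map $q\colon[0,2h]\to T$ that runs over each edge twice. Give $\bd B$ a latitude $s\in[0,2h]$ and a longitude $\theta\in S^1=\mathbb R/2\pi\Z$. The parallels $s=1,\dots,2h-1$ cut $\bd B$ into $2h$ \emph{zones}, numbered from north to south. Pair the two zones over each edge of $T$ by
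\[
(s,\theta)\longmapsto(s',\theta),\qquad q(s)=q(s').
\]
Now choose a finite graph $\Theta\subset T\times S^1$ made of the circles $v\times S^1$, for the vertices $v\ne o$, and of \emph{rungs} $e\times\{\theta\}$, at least one for each edge $e$ of $T$. The preimage of $\Theta$ divides $\bd B$ into paired faces, and the edge cycles correspond to the edges of $\Theta$. With any choice of multipliers, this is a \emph{zonal model} over $T$. Its \emph{$n$-fold unwinding} is the zonal model obtained by pulling back under $\theta\mapsto n\theta$.

If $T$ is a path, the pairing is reflection in the equator. The models of \cite{CFLPP} are of this kind, with all rungs on one longitude. The next simplest tree has one vertex of valence three, adjacent to the root and to another leaf. We call it a \emph{tripod}. Its zones are paired by
\[
1\leftrightarrow 2h,\qquad 2\leftrightarrow 3,\qquad i\leftrightarrow 2h+3-i\quad(4\le i\le h+1).
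\]
This is the reflection pairing with one extra pair of adjacent zones, folded onto each other.

\begin{named}{Theorem~\ref{thm-main}}
Let $K$ be a null-homologous knot in a closed connected oriented 3-manifold $Y$, and let $\phi\in H^1(Y\smallsetminus K;\Z)$ take the value $1$ on a meridian. There is a zonal model over a tripod with $(M(\zep,m),K(\zep,m))\cong(Y,K)$ whose $n$-fold unwinding gives, for every $n$, the $n$-fold cyclic cover of $Y$ branched over $K$ that is determined by $\phi$.
\end{named}

Paths do not suffice: a knot in $\Sth$ that comes from a reflection pairing has period $2$ (Proposition~\ref{prop-reflection}).

\subsection{The number of faces}

Models that are not zonal can also be unwound; see Definition~\ref{def-winding}. For a knot $K\subset\Sth$, let $f(K)$ be the least number of face pairs in a model for $(\Sth,K)$ that can be unwound. The $n$-fold branched cover then has a bi-twist description with $nf(K)$ face pairs. Write $\sigma(K)$ for the signature, $\cro(K)$ for the crossing number, and $g_c(K)$ for the canonical genus, the least genus of a surface given by Seifert's algorithm. Recall that $2g_c(K)\le\cro(K)-1$ if $K$ is nontrivial.

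\begin{named}{Theorem~\ref{thm-count}}
There is a constant $C$ such that every nontrivial knot $K\subset\Sth$ satisfies
\[
\tfrac12|\sigma(K)|\le f(K)\le C\,g_c(K).
\]
For the torus knot $K=T_{2,2h+1}$ we have $f(K)=g_c(K)=(\cro(K)-1)/2=h$.
\end{named}

So the order of growth is optimal. We have not computed $C$, and we do not determine the best constant. In particular we leave open the following.

\begin{problem}
Is $f(K)\le(\cro(K)-1)/2$ for every nontrivial knot?
\end{problem}

\subsection{Organization}
Section~\ref{sec-example} gives an example. Section~\ref{sec-surgery} translates between models and surgeries on the pages of an open book. Section~\ref{sec-knots} identifies the example and proves Theorem~\ref{thm-main}, and Section~\ref{sec-count} proves Theorem~\ref{thm-count}. Section~\ref{sec-history} discusses earlier work.

\section{An example: the $(3,5)$ torus knot}\label{sec-example}

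Divide $\bd B$ by seven parallels and one longitude into eight faces, and pair them by
\[
1\leftrightarrow8,\qquad 2\leftrightarrow3,\qquad 4\leftrightarrow7,\qquad 5\leftrightarrow6.
\]
This is a zonal pairing over the tripod with four edges. The parallels fall into the edge cycles $\{1,3,7\}$, $\{2\}$, $\{4,6\}$, and $\{5\}$. Give each of these the multiplier $-1$. The eight edges of the longitude fall into four cycles of length two. Give each of these the multiplier $+1$.

We show in Section~\ref{sec-identify} that the quotient is $\Sth$, that the axis becomes the torus knot $T_{3,5}$, and that no reflection pairing produces this knot. With $n$ longitudes in place of one, the quotient is the $n$-fold branched cyclic cover, the Brieskorn manifold $M(3,5,n)$ \cite{Mil}. Since $|\sigma(T_{3,5})|=8$, Theorem~\ref{thm-count} shows that four face pairs is the minimum.

\section{Heegaard splittings and surgery descriptions}\label{sec-surgery}

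\subsection{Twisted doubles}

Write $\tau_x$ for the Dehn twist about a curve $x$. Let $H$ be a compact oriented 3-manifold with a proper arc $\kappa$, and let $\gamma_j$ be disjoint curves in $\bd H\smallsetminus\kappa$ with integer weights $m_j$. The \emph{twisted double} is the manifold and knot obtained by gluing two copies of $(H,\kappa)$ by $\tau=\prod\tau_{\gamma_j}^{m_j}$. With a suitable convention for the direction of twisting, it is obtained from the ordinary double by $1/m_j$ surgery on each $\gamma_j$, relative to the framing given by $\bd H$. The opposite convention gives the mirror image.

Given a model with $g$ face pairs, delete from $B/\zep$ an open regular neighborhood of its 1-skeleton. What remains is a handlebody $H$ of genus $g$, in which the faces form a complete system of meridian disks. The axis meets $H$ in a boundary parallel arc $\kappa$ that misses these disks. Let $\gamma_j\subset\bd H$ be the curve encircling the $j$th edge of $B/\zep$. The following is all that we need about the bi-twist construction.

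\begin{theorem}[\cite{CFP4,CFLPP}]\label{thm-double}
The pair $(M(\zep,m),K(\zep,m))$ is the twisted double of $(H,\kappa)$ along the curves $\gamma_j$ with weights $m_j$.
\end{theorem}

The statement about the manifold is \cite[Theorem 4.3]{CFP4}, which gives the Heegaard diagram $(\bd H,\alpha,\tau(\alpha))$, where $\alpha$ bounds the meridian disks. The axis is located in \cite[Section 3.4]{CFLPP}: the twists are supported away from $\bd\kappa$, and the knot meets each handlebody in a boundary parallel arc missing its meridian disks.

\begin{lemma}\label{lem-converse}
Let $\kappa$ be a boundary parallel arc in a handlebody $H$ of genus $g\ge1$. Every twisted double of $(H,\kappa)$ arises in this way from a model with $g$ face pairs.
\end{lemma}

\begin{proof}
Let $\gamma=\bigcup\gamma_j$, adding a trivial curve if there are none. Choose a complete system of meridian disks, with boundary $\alpha$, that misses a disk of parallelism for $\kappa$. By finger moves in $\bd H\smallsetminus\kappa$, first make every curve of $\alpha$ meet $\gamma$ and every curve of $\gamma$ meet $\alpha$. Further finger moves make all components of $\bd H\smallsetminus(\alpha\cup\gamma)$ disks, with the two ends of $\kappa$ in different components.

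Cut $H$ along the meridian disks. We get a ball in which $\kappa$ is unknotted. On its boundary, the $2g$ copies of the disks and the arcs of $\gamma$ are the vertices and edges of a connected graph. Facet the ball by the dual graph, with the ends of $\kappa$ as two of its vertices. Regluing the disks defines an orientation-reversing face-pairing whose edge cycles correspond to the curves $\gamma_j$. Each $\gamma_j$ is two-sided, so no edge is identified with its own reverse. Take the weights as multipliers.
\end{proof}

\subsection{Unwinding}

\begin{definition}\label{def-winding}
A \emph{winding} of a model, or of a twisted double, is a class $\phi\in H^1(H\smallsetminus\kappa;\Z)$ that is $1$ on a meridian of $\kappa$ and $0$ on every $\gamma_j$. A model \emph{can be unwound} if it has a winding.
\end{definition}

Let $\phi$ be a winding. Reduction modulo $n$ gives a cyclic cover $\widetilde H\to H$ branched over $\kappa$. Cutting $\widetilde H$ along the lifted meridian disks gives the $n$-fold cover of $B$ branched over its axis, with a face-pairing that covers $\zep$. Each $\gamma_j$ lifts to $n$ curves, so each edge cycle lifts to $n$ edge cycles of the same length. Give them the same multiplier. This model is the \emph{$n$-fold unwinding}. For a zonal model, the longitude $\theta$ defines a winding, and we recover the unwinding of Section~\ref{sec-zonal}.

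\begin{lemma}\label{lem-unwind}
A winding extends to a class $\phi$ on the complement of $K(\zep,m)$. In particular this knot is null-homologous. The $n$-fold unwinding describes the $n$-fold branched cyclic cover determined by $\phi$.
\end{lemma}

\begin{proof}
Since $\phi(\gamma_j)=0$, the gluing map $\tau$ preserves $\phi$, so the classes on the two copies of $H\smallsetminus\kappa$ fit together. The resulting class is dual to a Seifert surface. An annulus about $\gamma_j$ lifts to $n$ disjoint annuli, so $\tau$ lifts to the gluing map of the unwound model. Apply Theorem~\ref{thm-double} to both models.
\end{proof}

\subsection{Surgery on pages}

Let $F$ be a compact connected oriented surface with boundary. A \emph{word} on $F$ is a sequence
\[
w=x_1[r_1]\cdots x_k[r_k]
\]
of simple closed curves $x_i\subset F$ with coefficients $r_i\in\Q\cup\{\infty\}$. Choose $0<\theta_1<\dots<\theta_k<2\pi$. Let $Q(w)$ be the result of $r_i$ surgery on each $x_i\times\{\theta_i\}\subset F\times S^1$, relative to the framing given by the \emph{page} $F\times\{\theta_i\}$. If $\bd F$ is connected, attach $\bd F\times D^2$ to obtain a closed manifold $Y(w)$, and let $K(w)$ be the core of this solid torus.

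The following moves preserve $Q(w)$ relative to its boundary, together with the homology class of a page.

\begin{enumerate}
\item[(W1)] Letters on disjoint curves commute.
\item[(W2)] The letters $x[1]$ and $x[-1]$ insert mutually inverse Dehn twists about $x$ into the monodromy \cite{Lic}. So they cancel. Also, if $y=\psi(x)$ and $\psi$ is a product of twists, then $y[r]$ may be replaced by $x[r]$ flanked by the words that spell $\psi$ and $\psi^{-1}$.
\item[(W3)] If $x,y,z$ bound a pair of pants, then $z[0]\,x[r]$ may be replaced by $z[0]\,y[r]$. Indeed, after the surgery on $z$ the pants extend to an annulus from $x$ to $y$ that respects the framings.
\end{enumerate}

We use pages that have a reflection symmetry. Let $P$ be a disk with $h\ge1$ holes and with $p\ge1$ disjoint arcs, the \emph{gates}, in its outer boundary. The other $p$ arcs of the outer boundary are the \emph{sides}. Double $P$ along the sides and the boundaries of the holes. The result is a surface $F=F_{h,p}$ of genus $h$ whose $p$ boundary circles are the doubles of the gates. A curve in $F$ is \emph{horizontal} if it is the boundary of a hole. It is \emph{vertical} if it is the double of a proper arc in $P$ that misses the gates. A word is \emph{symmetric} if each letter is either horizontal with coefficient $1/m$, where $m\in\Z$, or vertical with integer coefficient.

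A rooted plane tree $T$ determines such a surface with one gate. Place $T$ in a disk, meeting the boundary in $o$. Remove a small disk about each vertex $v\ne o$ and a small half-disk about $o$, and take what is left of the original boundary as the gate. Each vertex $v\ne o$ gives a horizontal curve $b_v$, and each edge $e$ gives a vertical curve $c_e$.

\begin{proposition}\label{prop-words}
Let $w$ be a symmetric word on $F_{h,1}$.
\begin{enumerate}
\item Suppose that $w$ uses only the curves $b_v$ and $c_e$ of a tree $T$, and uses every $c_e$. Then $(Y(w),K(w))$ is given by a zonal model over $T$. A letter $c_e[-m]$ corresponds to a rung of multiplier $m$, and a letter $b_v[1/m]$ to an edge of $v\times S^1$ of multiplier $m$.
\item In general, if $w$ has $k$ vertical letters, then $(Y(w),K(w))$ is given by a model with $k+2h$ face pairs that can be unwound.
\end{enumerate}
In both cases the winding is dual to a page.
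\end{proposition}

\begin{proof}
Let $\eta_0$ be the gate. Revolving $P$ about it gives the solid
\[
H_0=(P\times S^1)\cup(\eta_0\times D^2),
\]
with axis $\kappa=\eta_0\times\{0\}$. The double of $H_0$ is $(F\times S^1)\cup(\bd F\times D^2)$. For each vertical letter, say on the double $c$ of an arc $\eta$ at angle $\theta$, drill a tunnel in $H_0$ along $\eta\times\{\theta\}$. Call the result $H$.

In the double of $H$, the two halves of the torus around $c\times\{\theta\}$ are glued to each other by reflection. This is $0$-surgery on $c$. A meridian of the tunnel lies in $\bd H$ and is a $0$-framed meridian of $c$. By the slam-dunk move, $1/m$ surgery on it changes the coefficient of $c$ from $0$ to $-m$. A horizontal curve already lies in $\bd H$, and there the surface framing and the page framing agree. Hence $(Y(w),K(w))$ is a twisted double of $(H,\kappa)$, along horizontal curves and meridians of tunnels. The angle $\theta$ defines a winding.

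(1) Put a rung at the angle of each vertical letter. Subdivide the circles so that no edge carries two horizontal letters, and give the multiplier $0$ to edges that carry none. The ball $B$ is a revolved half-disk, and the identification $q$ turns this half-disk into a disk containing $T$. Deleting a neighborhood of the 1-skeleton of $B/\zep$ therefore leaves exactly $H$, with the curves just described. Apply Theorem~\ref{thm-double}.

(2) Choose $h$ disjoint arcs that cut $P$ into a disk, with doubles $v_1,\dots,v_h$. By (W1) and (W2) we may prefix $w$ by $v_1[1]\cdots v_h[1]\,v_1[-1]\cdots v_h[-1]$, and move the first $h$ letters to the page $\theta=0$. The part of $P\times\{0\}$ left in $H$, extended to the axis, is then a disk of parallelism for $\kappa$.

Removing a neighborhood of this disk does not change $H$ up to homeomorphism. It leaves $P\times[0,1]$ with $k+h$ tunnels drilled at distinct levels. Build this from the bottom up. The first slab is a handlebody of genus $h$. Passing a tunnel along $\eta$ adds a collar and one 1-handle, whose cocore is $\eta$ times an interval. So $H$ is a handlebody of genus $k+2h$, and Lemma~\ref{lem-converse} applies.
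\end{proof}

\section{Arbitrary knots}\label{sec-knots}

\subsection{Identifying the example}\label{sec-identify}

By Proposition~\ref{prop-words}(1), the model of Section~\ref{sec-example} corresponds to a word in which each of the eight curves $b_v,c_e$ appears once, with coefficient $-1$. These curves intersect in the pattern of the $E_8$ tree, and $F_{4,1}$ is a regular neighborhood of their union. The resulting open book is the $E_8$ plumbing of Hopf bands, which is the Milnor fibration of $x^3+y^5$. So the quotient is $\Sth$, and the axis is $T_{3,5}$ up to mirror image.

The periods of $T_{3,5}$ are $3$ and $5$ \cite[Chapter 14]{BZ}. The next proposition therefore shows that the fold is needed.

\begin{proposition}\label{prop-reflection}
If $\zep$ pairs the faces by reflection in the equator and $M(\zep,m)=\Sth$, then $K(\zep,m)$ has period $2$.
\end{proposition}

\begin{proof}
The reflection induces an orientation-reversing involution of $H$. It exchanges the ends of $\kappa$ and maps each $\gamma_j$ to itself, reversing its direction. Apply it to both halves of the double and then exchange the halves. This is an orientation-preserving involution with fixed points, and it acts freely on the double of $\kappa$. It is a strong inversion on each $\gamma_j$, so it extends over the surgeries.
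\end{proof}

\subsection{Circular decompositions}

Let $h\ge3$, and number the holes of $P$ from $1$ to $h$. Let $b_i$ be the boundary of hole $i$. Choose disjoint arcs in $P$ whose doubles are the following vertical curves:
\begin{itemize}
\item $c_i$, from hole $i-1$ to hole $i$, for $2\le i\le h$;
\item $a_1,\dots,a_p$, from hole $1$ to the $p$ sides;
\item $d$, from hole $2$ to the side met by $a_1$, so that $a_1,c_2,d$ bound a pair of pants.
\end{itemize}
If $p>1$, add the curves parallel to the boundary circles, which are also vertical. We call all of these curves, including the $b_i$, \emph{standard}. The twists about them generate the mapping class group of $F_{h,p}$ relative to its boundary. This is due to Humphries \cite{Hum} for $p=1$, and is \cite[Proposition 2.10(i)]{LP} in general.

The second part of the next lemma is needed only in Section~\ref{sec-count}.

\begin{lemma}\label{lem-circular}
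Let $Q$ be a compact connected oriented 3-manifold with $\bd Q=J\times S^1$, where $J$ consists of $p\ge1$ circles. Identify $J$, compatibly with orientations, with the doubles of $p$ gates on a disk. Let $R_0\subset Q$ be a properly embedded oriented surface with $\bd R_0=J\times\{\pi\}$.
\begin{enumerate}
\item For some $h\ge3$ there are a word $w$ on $F=F_{h,p}$ and a homeomorphism $Q\to Q(w)$ that is the identity on the boundary and takes the class of $R_0$ to that of a page. Each letter of $w$ is either $d[0]$ or $x[\pm1]$ with $x$ standard.
\item Suppose that $\xi_1,\dots,\xi_p$ are proper arcs in $Q$ with the same endpoints as the sides of $F\times\{0\}$, and that $y$ is a framed knot, all disjoint from each other and from $R_0$. Then we may arrange that the $\xi_i$ go to the sides of $F\times\{0\}$, and that $y$ goes to $b_1\times\{0\}$ with the page framing.
\end{enumerate}
\end{lemma}

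\begin{proof}
Let $L=y\cup\bigcup\xi_i$ in case (2), and let $L$ be empty in case (1). Take a map $Q\to S^1$ that is dual to $R_0$ and is the projection on $\bd Q$. It is null-homotopic on $L$, relative to the endpoints. So after a homotopy fixing the boundary, the preimage $R$ of the regular value $0$ contains $L$ and induces the given framing on $y$.

If two components of $R$ face a common complementary region from the same side, join them by a tube. When this is no longer possible, the directed graph dual to $R$ has at most one incoming and one outgoing edge at each vertex. It is connected, and it has a loop of length one, since a circle $\{\mathrm{pt}\}\times S^1$ in $\bd Q$ meets $R$ once. Hence $R$ is connected and nonseparating. Adding tubes parallel to $R$, we also make $R\smallsetminus L$ connected.

Cut $Q$ along $R$. The result is a connected cobordism from $R$ to $R$ that is a product on the boundary, so it can be built with 1-handles followed by equally many 2-handles. Adding cancelling pairs, assume that the middle surface $Z$ has genus $h\ge3$. Viewing the 2-handles upside down, we find that $Q$ is obtained by attaching the same number of 1-handles to each side of $R\times[-1,1]$ and gluing the two resulting copies of $Z$. Since $R$ is connected, we may isotope the feet of the handles so that they miss $L$ and so that the two sides are mirror images.

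The union of $R\times[-1,1]$ and these handles is the result of $0$-surgery on $\beta\times\{0\}\subset Z\times[-1,1]$, where $\beta$ consists of the belt circles of the handles on one side. Thus $Q$ is obtained from the mapping torus of a homeomorphism $\psi$ of $Z$, fixing $\bd Z$, by $0$-surgery on disjoint nonseparating curves $\beta$ in one page. That page also contains $L$, disjoint from $\beta$, and $Z\smallsetminus L$ is connected.

The complement in $F$ of the sides and $b_1$ is connected as well. By the classification of surfaces, there is an orientation-preserving homeomorphism $Z\to F$ that is the identity on $J$ and, in case (2), takes $L$ to these arcs and this curve. Push the components of $\beta$ to nearby pages. Write $\psi$ as a product of twists about standard curves, and write each component of $\beta$ as the image of $d$ under such a product. Then (W2) gives the required word.
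\end{proof}

\subsection{The general case}

\begin{theorem}\label{thm-main}
Let $K$ be a null-homologous knot in a closed connected oriented 3-manifold $Y$, and let $\phi\in H^1(Y\smallsetminus K;\Z)$ take the value $1$ on a meridian. There is a zonal model over a tripod with $(M(\zep,m),K(\zep,m))\cong(Y,K)$ whose $n$-fold unwinding gives, for every $n$, the $n$-fold cyclic cover of $Y$ branched over $K$ that is determined by $\phi$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem-circular}(1) to the exterior of $K$, with the circles $\{\mathrm{pt}\}\times S^1$ as meridians and with $R_0$ a Seifert surface dual to $\phi$. This gives $(Y,K)\cong(Y(w),K(w))$ for a word $w=x_1[r_1]\cdots x_k[r_k]$ on $F=F_{h,1}$, which we may assume is not empty. The arcs under $d,c_2,\dots,c_h$ form a tripod. The only letters that do not belong to it are those on $a=a_1$. We remove them at the price of one more hole.

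\smallskip
\emph{Step 1: a new handle.} Make a new hole $*$ in the middle of the arc under $c_3$, and let $F'$ be the new doubled surface. Let $b_*$ be the boundary of the new hole. The arc is divided into two, with doubles $c'$ (from hole $2$ to hole $*$) and $c''$ (from hole $*$ to hole $3$). The curves
\[
b_1,\dots,b_h,\ b_*,\ d,\ c_2,\ c',\ c'',\ c_4,\dots,c_h
\]
are those of a tripod with $h+1$ edges. Call them \emph{tree curves}.

Let $E\subset F'$ be a regular neighborhood of $b_*\cup c'$, a torus with one boundary circle. Merging holes $2$ and $*$ along the arc between them identifies $F'\smallsetminus E$ with the complement of a disk $\Delta\subset F$. The standard curves of $F$, pushed off $\Delta$, become the curves of the same names in $F'$, with two exceptions. The curve $b_2$ becomes a curve $\hat b$ that encircles holes $2$ and $*$ in one half of $F'$. The curve $c_3$ becomes the double $\hat c$ of an arc from hole $2$ to hole $3$ that runs alongside $c'$ and $c''$. Each of the triples
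\[
(\hat b,\ b_2,\ b_*)\qquad\text{and}\qquad(\hat c,\ c'',\ c')
\]
bounds a pair of pants.

Regard the curves $x_i$ as lying in $F'\smallsetminus E$, and put
\[
w'=\prod_{i=1}^k\ b_*[0]\ x_i[r_i]\ c'[0].
\]
We claim that $Q(w')\cong Q(w)$. The new surgeries all lie in $E\times S^1$. After each of them, the page $E$ that contained it is compressed to a disk. Between two consecutive such disks lies $E\times I$, with a 2-handle attached along $b_*$ on one side and along $c'$ on the other. These two curves meet once, so this region is a ball. Hence the surgeries turn $E\times S^1$ into $\Delta\times S^1$, relative to the boundary. This proves the claim, and the class of a page is preserved.

\smallskip
\emph{Step 2: a substitute for $a$.} Put
\[
x=\tau_{b_2}\,\tau_{c_2}\,\tau_d^{-1}\,\tau_{b_2}^{-1}(c').
\]
We claim that $a,x,c'$ bound a pair of pants. The curve $u=\tau_{b_2}^{-1}(c')$ misses $a$ and meets each of $c_2$ and $d$ once. It therefore crosses the pants bounded by $a,c_2,d$ in a single arc. If we cap $a$ with a disk, these pants become an annulus, and $\tau_{c_2}\tau_d^{-1}$ is the map that pushes the disk once around it. So $\tau_{c_2}\tau_d^{-1}(u)$ is a band sum of $u$ and $a$, and these three curves bound a pair of pants. Now apply $\tau_{b_2}$, which fixes $a$.

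\smallskip
\emph{Step 3: passing to tree curves.} In $w'$, each $x_i$ is disjoint from the two neighboring curves $b_*$ and $c'$, both of which have coefficient $0$. By (W1) and (W3) we may replace $\hat b$ by $b_2$, using $b_*[0]$. Using $c'[0]$, we may replace $\hat c$ by $c''$ and $a$ by $x$.

Both $x$ and $b_*=\tau_{c'}\tau_{b_*}(c')$ are images of $c'$ under products of twists about tree curves. So (W2) replaces each $x[\pm1]$ and each $b_*[0]$ by a symmetric word in tree curves. Finally, insert cancelling pairs so that every vertical tree curve occurs. The theorem now follows from Proposition~\ref{prop-words}(1) and Lemma~\ref{lem-unwind}.
\end{proof}

For a fibered knot, Lemma~\ref{lem-circular} is not needed. If the genus is at least three, one can start from any factorization of the monodromy into Humphries generators, and the proof writes down the multipliers.

\section{Counting faces}\label{sec-count}

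\subsection{An upper bound}

The proof of Theorem~\ref{thm-main} gives no control on the length of the word. To gain control, we cut the knot exterior along tori into pieces from a finite list, one for each crossing, and apply Lemma~\ref{lem-circular} to the pieces.

\begin{proposition}\label{prop-linear}
There is a constant $C_0$ with the following property. Let $D$ be an oriented knot diagram with $t\ge1$ crossings. Suppose that $K$ is obtained by replacing each crossing by an odd number of half twists, of either sign, between two oppositely oriented strands. Then $f(K)\le C_0t$.
\end{proposition}

\begin{proof}
\emph{Step 1: doubling the diagram.} Cut $D$ open at a point on the unbounded face. The resulting immersed arc is a plane graph $G$ with $t$ vertices of valence four, two vertices of valence one, and $t$ bounded faces. Let $P_0$ be a regular neighborhood of $G$ in the plane. Lift the immersed arc to a descending arc in $P_0\times I$, and thicken it to a narrow band $A$ parallel to the plane.

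The knot $U=\bd A$ has a left and a right strand, and it has four crossings near each crossing $v$ of $D$. At exactly one of these, the right strand passes over the left. Change that crossing by $\pm1$ surgery on a small circle $z_v$ that has linking number zero with $U$. Let $y_v$ be a similar circle at the crossing of the left strand with itself. For a suitable integer $m_v$, surgery on $y_v$ with coefficient $1/m_v$ creates the required half twists.

After these surgeries the left strand lies entirely above the right strand. The left strand is knotted as $K$, and the right strand is still descending. So $U$ has become the connected sum of $K$ and an unknot, which is $K$.

\smallskip
\emph{Step 2: cutting along tori.} Regard $P_0\times I$ as a subset of
\[
Y_0=(P_0\times S^1)\cup(\bd P_0\times D^2).
\]
Let $\ell_1,\dots,\ell_t$ be the components of $\bd P_0\times\{0\}$ that belong to the bounded faces of $G$. The integer surgeries on these curves that cap off the holes of $P_0$ turn $Y_0$ into $\Sth$, with $P_0\times I$ standardly embedded. For each edge $e$ of $G$, let $\eta_e$ be an arc crossing $P_0$ transversely to $e$. The sphere $\bd(\eta_e\times D^2)\subset Y_0$ meets $A$ in an arc, and it meets $\bd P_0\times\{0\}$ in two \emph{marked points}.

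Let $A'$ be a copy of $A$ with a small open disk removed near its initial end. Glue $A'\times S^1$ to the exterior of $U$ in $Y_0$ along $\bd A\times S^1$. Do this so that the circles $\{\mathrm{pt}\}\times S^1$ are meridians and $A'\times\{\pi\}$ continues the surface $A$. Since $A'$ is an annulus, we have only added a collar. Call the result $X$.

Each sphere, now punctured twice, closes up across $A'\times S^1$ to a torus. This torus meets $A\cup(A'\times\{\pi\})$ in one essential circle. Write the torus as $J_e\times S^1$, in the same way for all edges, so that this circle is $J_e\times\{\pi\}$ and the marked points lie in $J_e\times\{0\}$. Identify $J_e$ with the double of $\eta_e$, matching the marked points with the ends of $\eta_e$. There are two ways to do so. We take the one that is compatible with the orientation on one side of the torus, and it is then compatible on the other side too.

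The tori cut $X$ into $t+2$ connected pieces, one for each vertex $v$ of $G$. Perform the surgeries on the $z_v$, and call the resulting pieces $Q_v$. The part of $A\cup(A'\times\{\pi\})$ in a piece, tubed along $z_v$ and $y_v$ so as to miss them, is a surface $R_0$ as in Lemma~\ref{lem-circular}. A piece at a crossing contains the framed knot $y_v$ and four arcs of $\bd P_0\times\{0\}$, all disjoint from $R_0$. The piece at the initial end has an extra boundary torus, namely $\bd X$.

Up to homeomorphisms respecting all this structure, the pieces belong to a finite list that does not depend on $D$. Fix a word for each member of the list, using Lemma~\ref{lem-circular}(2) at the crossings and Lemma~\ref{lem-circular}(1) at the two ends.

\smallskip
\emph{Step 3: reassembly.} Glue the planar surfaces of the pieces together along the gates $\eta_e$. The result $P$ is $P_0$ with additional holes. It has one gate, which corresponds to $\bd X$ and lies on the outer boundary. The words of the pieces have disjoint supports, and they combine to a symmetric word $w$ on the double of $P$. Then $Q(w)$ is $X$, surgered along the $z_v$. For a universal constant $C_1$, the word $w$ has at most $C_1t$ vertical letters and $P$ has at most $C_1t$ holes.

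The curves $y_v$ and $\ell_j$ are now disjoint horizontal curves in the page $\theta=0$. The surgery on $y_v$ is the letter $y_v[1/m_v]$, which is allowed in a symmetric word. The surgery on $\ell_j$ is a letter $\ell_j[r]$ with $r$ an integer. Choose a vertical curve $c$ that meets $\ell_j$ once. Since $\ell_j=\tau_c\tau_{\ell_j}(c)$, the move (W2) replaces $\ell_j[r]$ by a symmetric word with three vertical letters.

We have obtained a symmetric word for $(\Sth,K)$ with at most $(C_1+3)t$ vertical letters. Proposition~\ref{prop-words}(2) gives $f(K)\le(3C_1+3)t$.
\end{proof}

\subsection{A lower bound}

\begin{proposition}\label{prop-signature}
Every knot $K\subset\Sth$ satisfies $|\sigma(K)|\le2f(K)$.
\end{proposition}

\begin{proof}
Take a model for $(\Sth,K)$ with $g$ face pairs and a winding $\phi$. Replace each $\gamma_j$ by $|m_j|$ parallel copies of weight $\pm1$. Suppose that this gives $\nu$ curves, with weights $e_1,\dots,e_\nu$ of sum $s$. Attach 2-handles to $H\times I$ along these curves in $\bd H\times\{\frac12\}$, with framings $e_i$ relative to the surface. We get a 4-manifold $W$ with $\bd W=\Sth$, in which $K$ bounds the disk $\kappa\times I$.

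The group $H_2(W;\Q)$ is the kernel of the map $\Q^\nu\to H_1(H;\Q)$ given by the curves. A class in it is represented by cores of handles together with a 2-chain in either $H\times\{0\}$ or $H\times\{1\}$. Using opposite ends for two classes shows that the intersection form is the restriction of the diagonal form $\langle e_1,\dots,e_\nu\rangle$. The kernel has codimension at most $g$, so
\[
|\sign W-s|\le g.
\]

The class $\phi$ extends over the complement of the disk. The corresponding double branched cover $\widetilde W$ is built in the same way from the handlebody $\widetilde H$ of genus $2g$. Split $H_2(\widetilde W;\Q)$ into the eigenspaces of the deck involution. The $(+1)$-eigenspace has signature $\sign W$. The $(-1)$-eigenspace of $\Q^{2\nu}$ has signature $s$, and that of $H_1(\widetilde H;\Q)$ has dimension $g$. Hence
\[
|\sign\widetilde W-\sign W-s|\le g,
\]
and so $|\sign\widetilde W-2\sign W|\le2g$.

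Cap off $W$ with a 4-ball containing a pushed-in Seifert surface for $K$. The double cover of the ball branched over this surface has signature $\pm\sigma(K)$ \cite{KT}. The closed branch surface has self-intersection zero, because $\phi$ extends over its complement. By the $G$-signature theorem, the signature of the closed double cover is then twice that of the base. Additivity of the signature gives $|\sign\widetilde W-2\sign W|=|\sigma(K)|$.
\end{proof}

\begin{theorem}\label{thm-count}
There is a constant $C$ such that every nontrivial knot $K\subset\Sth$ satisfies
\[
\tfrac12|\sigma(K)|\le f(K)\le C\,g_c(K).
\]
For the torus knot $K=T_{2,2h+1}$ we have $f(K)=g_c(K)=(\cro(K)-1)/2=h$.
\end{theorem}

\begin{proof}
The lower bound is Proposition~\ref{prop-signature}. For the upper bound we use a count due to Brittenham \cite{Bri} and Stoimenow \cite{Sto}. Take a diagram of $K$ that realizes $h=g_c(K)$ and has no nugatory crossings. Its Seifert graph has first Betti number $2h$ and no vertices of valence one. A vertex of valence two is a Seifert circle bounding a bigon face, for otherwise its two crossings would be nugatory. So each maximal path through such vertices is a twist region with oppositely oriented strands.

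Suppressing the vertices of valence two leaves a graph with at most $3(2h-1)$ edges. Shorten each path to one or two crossings, keeping its parity. This gives a diagram with at most $12h-6$ crossings, from which $K$ is obtained as in Proposition~\ref{prop-linear}. Hence $f(K)\le12C_0h$.

Finally, $T_{2,2h+1}$ has $|\sigma|=2h$, and \cite{CFLPP} gives it a model with $h$ face pairs.
\end{proof}

\begin{remark}
Multipliers of both signs are needed in Theorem~\ref{thm-main}. Suppose that all the $m_j$ have the same sign. A class in $H^1(M(\zep,m);\Q)$ restricts to classes $u,u'$ on the two copies of $H$, with $u=\tau^*u'$ on $\bd H$. Classes that extend over $H$ have zero cup product on $\bd H$, so
\[
0=\langle u'\smile u,[\bd H]\rangle=\pm\sum_j m_j\,u'(\gamma_j)^2.
\]
Thus $u'$ vanishes on every $\gamma_j$, and the class extends over the 4-manifold $W$ built as above. All triple cup products on $M(\zep,m)=\bd W$ therefore vanish. In particular the 3-torus is not a twisted face-pairing manifold in the original sense, with positive multipliers. This answers a question in the introduction of \cite{CFP3}.
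\end{remark}

\section{History}\label{sec-history}

\subsection{Face-pairings}
Twisted face-pairings were introduced in \cite{CFP1}. Their Heegaard diagrams were described by Dehn twists, and characterized, in \cite{CFP3}. Lemma~\ref{lem-converse} adapts the passage from diagrams to faceted balls given there. The paper \cite{CFP4} allowed negative multipliers and proved that every closed connected orientable 3-manifold is a bi-twist manifold. That theorem controls neither the axis nor the covers. The idea of placing the knot on the axis and unwinding is from \cite{CFLPP}, and we know of no later work that extends it to all knots.

\subsection{Branched cyclic covers}
Polyhedral descriptions of the branched cyclic covers of two-bridge knots go back to Minkus \cite{Min}; see also \cite{MV}. For arbitrary knots, Cristofori, Mulazzani, and Vesnin \cite{CMV} obtain symmetric Heegaard splittings and group presentations of the covers from $(g,1)$-decompositions. Lemma~\ref{lem-unwind} is a special case of their lifting construction. Their gluing maps are arbitrary, whereas a bi-twist description needs a product of twists about \emph{disjoint} curves, each of which lifts to every cover. Hilden, Montesinos, Tejada, and Toro \cite{HMTT} represent every link by a ball with folded faces. There the link is the image of arcs in the boundary of the ball.

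\subsection{Circular decompositions}
The handle decomposition in Lemma~\ref{lem-circular} comes from circle-valued Morse theory. Hirasawa and Rudolph \cite{HR} attach a monodromy to such a decomposition, and Manjarrez-Guti\'errez \cite{Man} developed the corresponding thin position. The proof of Proposition~\ref{prop-signature} follows the standard use of branched covers of 4-manifolds to bound knot signatures, as in \cite{KT}.

\end{document}
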